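\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\C{\mathcal C}
\def\Q{{\bf Q}}
\def\RP{{\bf RP}}
\def\ep{\epsilon}

\begin{document}

\title[Recurrence sets and regional proximality]{Recurrence sets, regional proximality and almost automorphy of higher order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Shao and Ye characterized the regionally proximal relation of order $d$ of a minimal system, and its $d$-step almost automorphic points, by means of recurrence sets and Nil$_d$ Bohr$_0$-sets. A short proof of these characterizations is given for all $d\in\N\cup\{\infty\}$.

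The longest step of the known proof shows, through generalized polynomials, that a set of $d$-topological recurrence meets every Nil$_d$ Bohr$_0$-set. Here this is obtained by extrapolating twice along arithmetic progressions. The IP Szemer\'edi theorem and the lifting theorem for non-metrizable systems are also removed from the argument.
\end{abstract}

\maketitle

\section{Introduction}

The regionally proximal relation of order $d$ determines the maximal $d$-step nilfactor of a minimal system. In \cite{HSY1} Huang, Shao and Ye showed that this relation can be read off from the recurrence properties of visiting times. The purpose of this paper is to give a short proof of their theorem. We begin with the notions involved, and then state the results and compare the proofs.

\subsection{Background}

\subsubsection{Regional proximality and almost automorphy}

A t.d.s. $(X,T)$ consists of a compact metric space $(X,\rho)$ and a homeomorphism $T$ of $X$. We put $N(x,U)=\{n\in\Z:T^nx\in U\}$, and write $FS(n_1,\dots,n_d)$ for the set of sums $\sum_{i\in\ep}n_i$ with $\emptyset\ne\ep\subset\{1,\dots,d\}$.

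Following \cite{HKM}, $(x,y)\in\RP^{[d]}$ means that for every $\delta>0$ there are $x',y'\in X$ and $n_1,\dots,n_d\in\Z$ such that $\rho(x,x')<\delta$, $\rho(y,y')<\delta$ and $\rho(T^nx',T^ny')<\delta$ for all $n\in FS(n_1,\dots,n_d)$. A point $x$ of a minimal t.d.s. is \emph{$d$-step almost automorphic} if $(x,y)\in\RP^{[d]}$ holds only for $y=x$. The theory for $d=1$ goes back to Veech \cite{V}.

\subsubsection{Nil$_d$ Bohr$_0$-sets and recurrence sets}

A subset of $\Z$ is a \emph{Nil$_d$ Bohr$_0$-set} \cite{HK11} if it contains $N(z,V)$ for a point $z$ of a $d$-step nilsystem and a neighborhood $V$ of $z$. These sets form the family $\F_{d,0}$. For a family $\F$, the dual $\F^*$ consists of the sets meeting every member of $\F$.

Let $F\subset\Z$. We write $F\in\F_{Poi_d}$ if for every invertible measure preserving transformation $S$ of a Lebesgue probability space $(Y,\nu)$, and every $A$ with $\nu(A)>0$, some $n\in F$ satisfies
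$$\nu(A\cap S^{-n}A\cap\dots\cap S^{-dn}A)>0.$$
We write $F\in\F_{Bir_d}$ if for every minimal t.d.s. $(Y,S)$ and every nonempty open $A\subset Y$, some $n\in F$ makes this intersection nonempty. These are the sets of \emph{$d$-recurrence} and of \emph{$d$-topological recurrence}. As in \cite{HSY1}, $n=0$ is allowed.

The cubic versions $\F_{P_d}$ and $\F_{B_d}$ are defined in the same way, except that one asks for $n_1,\dots,n_d$ with $FS(n_1,\dots,n_d)\subset F$ such that
$$A\cap\bigcap_{n\in FS(n_1,\dots,n_d)}S^{-n}A$$
has positive measure, respectively is nonempty. An invariant probability measure of a minimal t.d.s. has full support, so
\begin{equation}\label{trivial}
\F_{Poi_d}\subset\F_{Bir_d}\quad\text{and}\quad\F_{P_d}\subset\F_{B_d}.
\end{equation}

\subsubsection{Sums with gaps}

For a finite or infinite sequence $P=(p_1,p_2,\dots)$ of integers, $SG_d(P)$ is the set of sums $\sum_{k\in\alpha}p_k$, where $\alpha$ is a nonempty finite set of indices whose consecutive elements differ by at most $d$ \cite{HK11}. A set belongs to $\F_{SG_d}$ if it contains $SG_d(P)$ for an infinite $P$. It belongs to $\F_{fSG_d}$ if it contains $SG_d(P)$ for arbitrarily long finite $P$. Clearly $\F_{SG_d}\subset\F_{fSG_d}$.

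For $d=\infty$ we put $\RP^{[\infty]}=\bigcap_d\RP^{[d]}$ and $\F_{\infty,0}=\bigcup_d\F_{d,0}$. Each of the other families is defined as the intersection over $d\in\N$.

\subsection{Main results}

The three theorems below are due to Huang, Shao and Ye \cite{HSY1}; see also \cite[Theorems E and F]{HSY3}. In each of them $(X,T)$ is a minimal t.d.s., $x,y\in X$ and $d\in\N\cup\{\infty\}$.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item $(x,y)\in\RP^{[d]}$.
\item $N(x,U)\in\F_{Poi_d}$ for all neighborhoods $U$ of $y$.
\item $N(x,U)\in\F_{Bir_d}$ for all neighborhoods $U$ of $y$.
\item $N(x,U)\in\F_{d,0}^*$ for all neighborhoods $U$ of $y$.
\end{enumerate}
\end{thm}

\begin{thm}\label{cubic}
Let $\F$ be any one of $\F_{SG_d}$, $\F_{fSG_d}$, $\F_{P_d}$, $\F_{B_d}$. Then $(x,y)\in\RP^{[d]}$ if and only if $N(x,U)\in\F$ for all neighborhoods $U$ of $y$.
\end{thm}

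\begin{thm}\label{aa}
Let $\F$ be any one of $\F_{d,0}$, $\F_{Bir_d}^*$, $\F_{Poi_d}^*$. Then $x$ is $d$-step almost automorphic if and only if $N(x,V)\in\F$ for all neighborhoods $V$ of $x$.
\end{thm}

\subsubsection{Topological recurrence}

The implication $(3)\Rightarrow(4)$ of Theorem \ref{main} rests on the inclusion $\F_{Bir_d}\subset\F^*_{d,0}$, which \cite{HSY1} takes from \cite{HSY2}. There, Nil$_d$ Bohr$_0$-sets are described by generalized polynomials, and these are handled by computations in nilpotent matrix groups. The argument occupies some thirty pages of \cite{HSY3}. We know of no other proof; for later discussions and uses see \cite{HKM16,GHSWY,Al}.

Our main contribution is a proof of this inclusion in about half a page (Lemma \ref{extra} and Theorem \ref{differences}). It uses the fact that $d+1$ consecutive terms of a progression in a $d$-step nilsystem determine the next one. The closest earlier idea is due to Frantzikinakis \cite[Proposition 2.4]{Fr}. Using a lemma of Green and Tao to this effect, he recovered the $n$-th term of a nilsequence from an orbit at the times $m+\frac{(d+1)!}{t}n$, $1\le t\le d+1$. That device is our second extrapolation. It does not apply directly to the times $m,m+n,\dots,m+dn$, as is remarked in \cite{Fr}. The added observation is that a first extrapolation lengthens this short progression until it contains his pattern.

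\subsubsection{Measurable recurrence}

For $(1)\Rightarrow(2)$ we keep the plan of \cite{HSY1}, but replace two of its tools.

First, $N(x,U)$ must meet every Nil$_d$ Bohr$_0$-set syndetically. In \cite{HSY1} this is shown by extending the lifting theorem of \cite{SY} to non-metrizable systems and applying it to the Ellis group of a nilsystem. We use the same group, but only need $d+1$ multiplications of cubes in it (Proposition \ref{fold}). Clearing a cube one face at a time is a familiar technique, used for instance in the lifting theorem itself. The implication $(1)\Rightarrow(4)$ also follows from Theorem \ref{cubic} and the recent theorem of Cao and Zhao \cite{CZ} that every Nil$_d$ Bohr$_0$-set meets all $SG_d$-sets. We do not need that result.

Second, the IP Szemer\'edi theorem \cite{FK} is replaced by the ordinary one, through the averaging argument of Varnavides \cite{Va}.

\subsubsection{What is assumed}

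Apart from textbook facts, we quote only the three theorems in Section \ref{quoted}. The original proof relies on all three as well (on the last in its stronger IP form). No result of \cite{HSY1,HSY2,HSY3} is used. The two constructions behind Theorem \ref{cubic} are those of \cite{HSY1}, rearranged and shortened.

\subsection{Organization of the paper}

Section 2 collects the facts we use. Theorem \ref{main} is proved in Section 3, Theorem \ref{cubic} in Section 4, and Theorem \ref{aa} in Section 5. The case $d=\infty$ of Theorems \ref{main} and \ref{cubic} follows by intersecting over $d\in\N$, because $\F_{\infty,0}^*=\bigcap_d\F_{d,0}^*$. So $d$ is finite until Section 5.

\section{Preliminaries}

\subsection{Parallelepipeds}

Points of $X^{[k]}=X^{2^k}$ are indexed by the subsets $\ep$ of $\{1,\dots,k\}$, with the coordinate $\emptyset$ written first. For ${\bf n}\in\Z^k$ let ${\bf n}\cdot\ep=\sum_{i\in\ep}n_i$. If $(X,T)$ is minimal and $x\in X$, the set of dynamical parallelepipeds is
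\begin{equation}\label{Q}
\Q^{[k]}(X)=\overline{\{(T^{m+{\bf n}\cdot\ep}x)_\ep:\ m\in\Z,\ {\bf n}\in\Z^k\}}.
\end{equation}
It does not depend on $x$.

\subsection{Nilsystems}\label{nil}

A $d$-step nilsystem $(Z,R)$ is a translation on $Z=G/\Gamma$, where $G$ is a $d$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. It is distal, and each of its orbit closures is a minimal $d$-step nilsystem \cite[Chapter 11]{HK18}. Hence the nilsystem defining a member of $\F_{d,0}$ may be taken minimal, and all members of $\F_{d,0}$ are syndetic.

Products and powers of $d$-step nilsystems are $d$-step nilsystems. So $\F_{d,0}$ is closed under finite intersections, and
\begin{equation}\label{dilate}
\{n: n,2n,\dots,Ln\in B\}\ \text{ is syndetic for all $B\in\F_{d,0}$ and $L\in\N$.}
\end{equation}

\subsection{Distal systems}\label{distal}

Let $(Z,R)$ be distal. If $(X,T)$ is minimal, then every orbit closure in $X\times Z$ is minimal \cite[Theorem 9.11]{F}.

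The Ellis semigroup $E$ is the closure of $\{R^n:n\in\Z\}$ in $Z^Z$. It is a compact group under composition, whose identity we denote by $e$, and the maps $p\mapsto pq$ and $p\mapsto R^np$ are continuous \cite{Au}.

A nonempty closed subsemigroup $H$ of a finite power of $E$ is a subgroup. Indeed, for $h\in H$ the closed semigroup $Hh$ contains an idempotent by the Ellis--Numakura lemma. This idempotent is the identity, so $h^{-1}\in H$.

\subsection{Three quoted theorems}\label{quoted}

\begin{thm}[{\cite[Theorem 1.2]{HKM}, \cite[Section 3]{SY}}]\label{structure}
Let $(X,T)$ be minimal.
\begin{enumerate}
\item[(a)] $(x,y)\in\RP^{[d]}$ if and only if $(x,y,\dots,y)\in\Q^{[d+1]}(X)$, and if and only if for every neighborhood $U$ of $y$ the set $N(x,U)$ contains some $FS(n_1,\dots,n_{d+1})$.
\item[(b)] $\RP^{[d]}$ is a closed invariant equivalence relation, and $X/\RP^{[d]}$ is an inverse limit of minimal $d$-step nilsystems.
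\item[(c)] If $(X,T)$ is a $d$-step nilsystem and $(x,y,\dots,y)\in\Q^{[d+1]}(X)$, then $x=y$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.9]{BHK}}]\label{bhk}
Let $(Y,\nu,S)$ be ergodic and $A\subset Y$ measurable. Then
$$\nu(A\cap S^{-n}A\cap\dots\cap S^{-dn}A)=\phi(n)+\xi(n),\qquad n\in\Z,$$
with $\phi$ and $\xi$ as follows. The sequence $\phi$ is a uniform limit of sequences $f(R^nz)$, where $(Z,R)$ is a $d$-step nilsystem, $z\in Z$ and $f\in C(Z)$. For every $\eta>0$ the set $\{n:|\xi(n)|\ge\eta\}$ has zero upper Banach density.
\end{thm}

\begin{thm}[\cite{Sz}]\label{sz}
For every $\delta>0$ there is $L\in\N$ such that each subset of $\{1,\dots,L\}$ with at least $\delta L$ elements contains a nonconstant arithmetic progression of length $d+1$.
\end{thm}

\section{Nil$_d$ Bohr$_0$-sets, multiple recurrence and $\RP^{[d]}$}

In this section we compare $\F_{d,0}$ in turn with $\F_{Bir_d}$, with $\RP^{[d]}$ and with $\F_{Poi_d}$. Theorem \ref{main} follows at the end.

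\subsection{Nil$_d$ Bohr$_0$-sets and topological recurrence}

\begin{lem}\label{extra}
Every $B\in\F_{d,0}$ has a subset $B'\in\F_{d,0}$ such that, for all $a,b\in\Z$,
$$a+b,\ a+2b,\ \dots,\ a+(d+1)b\in B'\ \Longrightarrow\ a\in B.$$
\end{lem}

\begin{proof}
Let $B\supset N(z,V)$, where $V$ is an open neighborhood of $z$ in a minimal $d$-step nilsystem $(Z,R)$. We claim that $B'=N(z,V')$ works for a small enough neighborhood $V'\subset V$ of $z$. Otherwise there are $a_i,b_i\in\Z$ such that $R^{a_i}z\to z'\notin V$ and $R^{a_i+tb_i}z\to z$ for $1\le t\le d+1$. Taking $m=a_i$ and ${\bf n}=(b_i,\dots,b_i)$ in \eqref{Q} gives $(z',z,\dots,z)\in\Q^{[d+1]}(Z)$. This contradicts Theorem \ref{structure}(c).
\end{proof}

\begin{thm}\label{differences}
For every $B\in\F_{d,0}$ there is a syndetic set $F$ such that
$$m,\ m+n,\ \dots,\ m+dn\in F\ \Longrightarrow\ n\in B.$$
\end{thm}

\begin{proof}
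Let $M=(d+1)!$. Define $B_0=B$ and $B_{i+1}=B_i'$ by Lemma \ref{extra}, and put
$$F=\{Ma:\ a,2a,\dots,(d+1)a\in B_{M+1}\}.$$
This set is syndetic by \eqref{dilate}. Suppose that $m,m+n,\dots,m+dn\in F$. Then $m=Ma$ and $n=Mb$ for some $a,b\in\Z$. For each $1\le t\le d+1$ we claim that
$$t(a+jb)\in B_{M+1-j}\qquad(0\le j\le M).$$
For $j\le d$ these numbers lie in $B_{M+1}$, by the definition of $F$. For $j>d$, the $d+1$ preceding terms of the progression lie in $B_{M+2-j}$ by induction, so Lemma \ref{extra} gives the claim.

Now take $j=M/t$. We get
$$n+ta=t\Big(a+\frac Mt\,b\Big)\in B_1\qquad(1\le t\le d+1).$$
One more application of Lemma \ref{extra} gives $n\in B$.
\end{proof}

\begin{cor}\label{inclusion}
$\F_{Bir_d}\subset\F_{d,0}^*$.
\end{cor}

\begin{proof}
Given $B\in\F_{d,0}$, take $F$ from Theorem \ref{differences}. Let $Y$ be a minimal subset of the orbit closure of $1_F$ under the shift $S$ on $\{0,1\}^\Z$. Since $F$ is syndetic, the open set $A=\{\omega\in Y:\omega_0=1\}$ is nonempty. Each member of $\F_{Bir_d}$ therefore contains an $n$ such that $\omega_0=\omega_n=\dots=\omega_{dn}=1$ for some $\omega\in Y$. This pattern also occurs in $1_F$, so $n\in B$.
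\end{proof}

\subsection{Nil$_d$ Bohr$_0$-sets and $\RP^{[d]}$}

\begin{prop}\label{fold}
Let $(X,T)$ be minimal and $(x,y)\in\RP^{[d]}$. Then $N(x,U)\cap B$ is syndetic for every neighborhood $U$ of $y$ and every $B\in\F_{d,0}$.
\end{prop}

\begin{proof}
Let $B\supset N(z,V)$, where $V$ is a neighborhood of $z$ in a minimal $d$-step nilsystem $(Z,R)$. The orbit closure of $(x,z)$ in $X\times Z$ is minimal, so it suffices to show that it contains $(y,z)$.

Let $E$ be the Ellis group of $(Z,R)$, and put
$$\Omega=\overline{\{(T^nx,R^n):n\in\Z\}}\subset X\times E,\qquad \Omega_u=\{p\in E:(u,p)\in\Omega\}.$$
We must find $p\in\Omega_y$ with $pz=z$. Let $K=\Omega_x$. If $q\in K$, then $(T^nx,R^nq)\in\Omega$ for all $n$, by invariance. Since right multiplication by $q$ is continuous, it follows that $\Omega_uq\subset\Omega_u$ for all $u\in X$. Thus $\Omega_yK\subset\Omega_y$, and $K$ is a closed subsemigroup of $E$, hence a subgroup.

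Next let
$$\C=\overline{\{(R^{m+{\bf n}\cdot\ep})_\ep:\ m\in\Z,\ {\bf n}\in\Z^{d+1}\}}\subset E^{[d+1]}.$$
This is the closure of a group of tuples of continuous maps, so it is a semigroup, and hence a subgroup of $E^{[d+1]}$. For $c\in\C$ and $1\le i\le d+1$ define $c^i$ by $c^i_\ep=c_{\ep\cup\{i\}}$. Then $c^i\in\C$, as one sees on replacing $(m,n_i)$ by $(m+n_i,0)$.

Since $\RP^{[d]}$ is symmetric, $(y,x,\dots,x)\in\Q^{[d+1]}(X)$ by Theorem \ref{structure}(a). Write this point as a limit of tuples $(T^{m+{\bf n}\cdot\ep}x)_\ep$, and pass to a subnet along which $(R^{m+{\bf n}\cdot\ep})_\ep$ converges. We obtain $c\in\C$ with
\begin{equation}\label{corner}
c_\emptyset\in\Omega_y,\qquad c_\ep\in K\quad(\ep\ne\emptyset).
\end{equation}

Now replace $c$ by $c\,(c^i)^{-1}$, successively for $i=1,\dots,d+1$. All coordinates of $c^i$ lie in $K$, so each step preserves \eqref{corner}. The $i$-th step makes $c_\ep=e$ whenever $i\in\ep$. Later steps preserve this, because $i\in\ep$ implies $i\in\ep\cup\{j\}$. We end with $(p,e,\dots,e)\in\C$ for some $p\in\Omega_y$. Evaluating at $z$ gives $(pz,z,\dots,z)\in\Q^{[d+1]}(Z)$, and so $pz=z$ by Theorem \ref{structure}(c).
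\end{proof}

\subsection{Nil$_d$ Bohr$_0$-sets and measurable recurrence}

\begin{prop}\label{almost}
Let $(Y,\nu,S)$ be ergodic, let $\nu(A)>0$, and put
$$I(n)=\nu(A\cap S^{-n}A\cap\dots\cap S^{-dn}A).$$
Then there are $B\in\F_{d,0}$ and a set $D$ of zero upper Banach density such that $I>0$ on $B\setminus D$.
\end{prop}

\begin{proof}
Let $\delta=\nu(A)/2$, take $L$ from Theorem \ref{sz}, and put $\kappa=\delta/L^2$. We first show that
\begin{equation}\label{varn}
\max_{1\le k\le L}I(kn)\ge\kappa\quad\text{for every } n\in\Z.
\end{equation}
The size of $\{1\le i\le L:S^{in}\omega\in A\}$ has mean $2\delta L$ and is at most $L$. So it is at least $\delta L$ on a set of $\omega$ of measure at least $\delta$. For each such $\omega$ there are $1\le i,k\le L$ with $S^{(i+jk)n}\omega\in A$ for $0\le j\le d$. For fixed $(i,k)$ this event has measure $I(kn)$, which proves \eqref{varn}.

Write $I=\phi+\xi$ as in Theorem \ref{bhk}, and let $\eta=\kappa/6$. Choose a sequence $f(R^nz)$ as in that theorem, uniformly within $\eta$ of $\phi$. Put
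$$B=\{n:|f(R^nz)-f(z)|<\eta\},\qquad D=\{n:|\xi(n)|\ge\eta\}.$$
On $B\setminus D$ we have $|I(n)-f(z)|<3\eta$, so any two values of $I$ there differ by less than $\kappa$.

For each $k\in\N$ the set $\{n:kn\in D\}$ has zero upper Banach density. By \eqref{dilate} there is therefore an $n$ with $n,2n,\dots,Ln\in B\setminus D$. By \eqref{varn}, $I$ takes a value at least $\kappa$ on $B\setminus D$. Hence all its values there are positive.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

$(1)\Rightarrow(2)$. Suppose that $N(x,U)\notin\F_{Poi_d}$. Then for some system and some set $A$ of positive measure, $I$ vanishes on the countable set $N(x,U)$. Passing to an ergodic component that gives $A$ positive measure, we may assume that the system is ergodic. Take $B$ and $D$ from Proposition \ref{almost}. By Proposition \ref{fold}, $N(x,U)\cap B$ is syndetic, so it contains some $n\notin D$. Then $I(n)>0$, a contradiction.

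$(2)\Rightarrow(3)\Rightarrow(4)$. These follow from \eqref{trivial} and Corollary \ref{inclusion}.

$(4)\Rightarrow(1)$. Suppose that $(x,y)\notin\RP^{[d]}$. By Theorem \ref{structure}(b) there is a factor map $\pi$ from $X$ onto a $d$-step nilsystem with $\pi(x)\ne\pi(y)$. Take disjoint open sets $V\ni\pi(x)$ and $W\ni\pi(y)$. Then $N(x,\pi^{-1}W)$ misses $N(\pi(x),V)\in\F_{d,0}$, so (4) fails. \qed

\begin{rem}
Some form of Theorem \ref{sz} cannot be avoided. Indeed, $(1)\Rightarrow(2)$ for a pair with $x\ne y$ produces a set of $d$-recurrence not containing $0$, and this is Furstenberg's multiple recurrence theorem. Also, Corollary \ref{inclusion} cannot be reversed for $d\ge2$, by an example of Alweiss (see \cite{Gr}).
\end{rem}

\section{$SG_d$-sets, cubic recurrence and $\RP^{[d]}$}

Theorem \ref{cubic} is proved by one cycle of implications. Two of them require a construction.

\subsection{From $\RP^{[d]}$ to $SG_d$-sets}

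In this subsection $(X,T)$ is minimal, $(x,y)\in\RP^{[d]}$, and $U$ is an open neighborhood of $y$.

\begin{lem}\label{lone}
For every open $V\ni x$ there are $n_0,\dots,n_d\in\Z$ such that $n_0\in N(x,U)$, and $\sum_{j\in\ep}n_j\in N(x,V)$ for every $\ep\subset\{0,\dots,d\}$ other than $\{0\}$.
\end{lem}

\begin{proof}
Theorem \ref{structure}(a) for $(y,x)$ gives $FS(m_1,\dots,m_d)\subset N(y,V)$. Then
$$U'=U\cap\bigcap_{m\in FS(m_1,\dots,m_d)}T^{-m}V$$
is a neighborhood of $y$, so the same theorem gives $FS(l_0,\dots,l_d)\subset N(x,U')$. Take $n_0=l_0$, and $n_j=l_j+m_j$ for $j\ge1$. For $\ep\ne\emptyset,\{0\}$, the sum in question is $l+m$ with $l\in FS(l_0,\dots,l_d)$ and $m\in FS(m_1,\dots,m_d)$. It therefore lies in $N(x,V)$, as does the empty sum $0$.
\end{proof}

\begin{prop}\label{sg}
$N(x,U)\in\F_{SG_d}$.
\end{prop}

\begin{proof}
Let $V_0=X$. For $l=1,2,\dots$ apply Lemma \ref{lone} to $V_{l-1}$, obtaining $n^l_0,\dots,n^l_d$, and write $s_l(\ep)=\sum_{j\in\ep}n_j^l$. By continuity there is an open $V_l\ni x$ with
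\begin{equation}\label{nest}
T^{s_l(\{0\})}V_l\subset U,\qquad T^{s_l(\ep)}V_l\subset V_{l-1}\quad(\ep\ne\{0\}).
\end{equation}
Define $p_k=n_0^k+n_1^{k+1}+\dots+n_d^{k+d}$.

Let $\alpha\subset\N$ be finite and nonempty, with consecutive elements differing by at most $d$. Put $u=\min\alpha$ and $v=\max\alpha+d$. Then
$$\sum_{k\in\alpha}p_k=\sum_{l=u}^v s_l(\ep_l),\qquad\text{where }\ep_l=\{0\le j\le d:\ l-j\in\alpha\}.$$
Here $\ep_u=\{0\}$. For $l>u$ we have $\ep_l\ne\{0\}$, since if $l\in\alpha$ then its predecessor in $\alpha$ is at least $l-d$. Starting from $x\in V_v$, apply \eqref{nest} for $l=v,v-1,\dots,u$. This gives $\sum_{k\in\alpha}p_k\in N(x,U)$.
\end{proof}

\subsection{From $SG_d$-sets to cubic recurrence}

\begin{prop}\label{pd}
$\F_{fSG_d}\subset\F_{P_d}$.
\end{prop}

\begin{proof}
Let $(Y,\nu,S)$ be measure preserving. Suppose that $\nu(A')\ge\delta>0$ and $N=\lceil2/\delta\rceil$. For any integers $s_0,\dots,s_N$, inclusion--exclusion gives
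$$1\ge(N+1)\delta-\sum_{a<b}\nu(S^{-s_a}A'\cap S^{-s_b}A').$$
The sum has at most $N^2$ terms, so
\begin{equation}\label{pigeon}
\nu(A'\cap S^{-(s_b-s_a)}A')\ge N^{-2}\quad\text{for some }a<b.
\end{equation}

Now let $F\in\F_{fSG_d}$ and $\delta_0=\nu(A)>0$. For $1\le r\le d$ put $N_r=\lceil2/\delta_{r-1}\rceil$ and $\delta_r=N_r^{-2}$. Let $L_r=N_{r+1}\cdots N_d$ for $0\le r<d$, and $L_d=1$. Choose $P=(p_k)$ of length at least $dL_0$ with $SG_d(P)\subset F$. Start with $A_0=A$ and $J_0=\{0,\dots,L_0-1\}$.

Suppose that $\nu(A_{r-1})\ge\delta_{r-1}$ and that $J_{r-1}$ is an interval with at least $L_{r-1}$ elements. Cut $J_{r-1}$ into $N_r$ intervals with at least $L_r$ elements each. Let $s_a$ be the sum of $p_{di+r}$ over all $i$ in the first $a$ of them. By \eqref{pigeon} there is an interval $J_r\subset J_{r-1}$ with at least $L_r$ elements such that
$$n_r=\sum_{i\in J_r}p_{di+r}\quad\text{and}\quad A_r=A_{r-1}\cap S^{-n_r}A_{r-1}$$
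satisfy $\nu(A_r)\ge\delta_r$. After $d$ steps, the set $A_d=A\cap\bigcap_{n\in FS(n_1,\dots,n_d)}S^{-n}A$ has positive measure.

It remains to check that $FS(n_1,\dots,n_d)\subset SG_d(P)$. Let $\ep\subset\{1,\dots,d\}$ have least element $r$. Then $\sum_{r'\in\ep}n_{r'}$ is the sum of $p_k$ over
$$\alpha=\{di+r':\ r'\in\ep,\ i\in J_{r'}\}.$$
This set contains the progression $dJ_r+r$. Since $J_{r'}\subset J_r$, every element of $\alpha$ exceeds some term of that progression by one of $0,\dots,d-1$. So consecutive elements of $\alpha$ differ by at most $d$.
\end{proof}

\subsection{Proof of Theorem \ref{cubic}}

By Proposition \ref{pd} and \eqref{trivial},
$$\F_{SG_d}\subset\F_{fSG_d}\subset\F_{P_d}\subset\F_{B_d}.$$
Hence Proposition \ref{sg} gives the forward implication for all four families.

Conversely, suppose that $N(x,U)\in\F_{B_d}$ for every open $U\ni y$. Apply the definition of $\F_{B_d}$ to $(X,T)$ and $U$. We get $y'\in U$ and $n_1,\dots,n_d$ such that $T^nx\in U$ and $T^ny'\in U$ for all $n\in FS(n_1,\dots,n_d)$. As $U$ can be arbitrarily small, $(x,y)\in\RP^{[d]}$. \qed

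\section{Almost automorphy of order $d$ and recurrence sets}

In this section $d\in\N\cup\{\infty\}$. In both the finite and the infinite case, $\F_{d,0}$ is closed under finite intersections. Moreover, \eqref{trivial} and Corollary \ref{inclusion} give, by duality,
$$\F_{d,0}\subset\F_{Bir_d}^*\subset\F_{Poi_d}^*.$$
So only two implications need proof.

\begin{proof}[Proof of Theorem \ref{aa}]
Let $x$ be $d$-step almost automorphic, and let $V\ni x$ be open. By Theorem \ref{main}, each $y\notin V$ has an open neighborhood $U_y$ such that $N(x,U_y)$ misses some $B_y\in\F_{d,0}$. Finitely many of the $U_y$ cover $X\setminus V$. The intersection of the corresponding $B_y$ is contained in $N(x,V)$, so $N(x,V)\in\F_{d,0}$.

Conversely, suppose that $N(x,V)\in\F_{Poi_d}^*$ for all neighborhoods $V$ of $x$, and let $(x,y)\in\RP^{[d]}$. By Theorem \ref{main}, $N(x,U)\in\F_{Poi_d}$ for all neighborhoods $U$ of $y$. Thus $N(x,U)$ meets $N(x,V)$, and $U\cap V\ne\emptyset$, for all such $U$ and $V$. Hence $y=x$.
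\end{proof}

\end{document}
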